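\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite, hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\langle\gamma\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering for dispersion-managed NLS]{Sharp scattering thresholds for the dispersion-managed nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large-data scattering for the cubic nonlinear Schr\"odinger equation with a two-step periodic dispersion map of nonzero average, an equation with no conserved energy. In two dimensions we find the exact mass below which all $L^2$ solutions scatter with uniform space-time bounds. In three dimensions we find the corresponding threshold for $\sup_t\|u\|_{L^2}\|\nabla u\|_{L^2}$, and we show that for negative average dispersion every solution that stays bounded in $H^1$ scatters. We assume neither symmetry of the data nor smallness of the period.
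\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of large solutions to the cubic \emph{dispersion-managed} nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t u+\gamma(t)\Delta u+|u|^2u=0,\qquad (t,x)\in\R\times\R^d,\quad d\in\{2,3\}.
\end{equation}
The dispersion map $\gamma$ is $1$-periodic and has two steps:
\begin{equation}\label{map}
\gamma(t)=\begin{cases}\gamma_1&0\le t<\tau,\\ \gamma_2&\tau\le t<1,\end{cases}
\qquad \gamma_1\gamma_2\ne0,\qquad \g:=\int_0^1\gamma(t)\,dt\neq0.
\end{equation}
The main case is $\gamma_1>0>\gamma_2$, in which focusing and defocusing steps alternate. Such maps originate in fiber optics \cite{Agr}.

Antonelli, Saut and Sparber \cite{ASS} developed the local theory for \eqref{nls}, and for $d=2$ they found the sharp mass condition for global existence in $H^1$. Murphy and Van Hoose \cite{MV} proved global Strichartz estimates (see \cite{MZ} for the double endpoint), and for $d=3$ they obtained small-data scattering and examples of blowup. They then posed the problem of finding sharp conditions for global existence and scattering. As they explained, the obstacle is that each step conserves a different energy.

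To our knowledge, the long-time results available for large data are all perturbative. Campos, Murphy and Van Hoose \cite{CMV} replace $\gamma(t)$ by $\gamma(t/\eps)$ and prove scattering in $2d$ when $\eps$ is small depending on the data; see \cite{Mu} for finite-time averaging in $3d$. There are large-data results for the averaged Gabitov--Turitsyn model, such as \cite{KaM}, but that model is autonomous and conserves energy.

We determine the scattering threshold for every fixed map \eqref{map}. Let $Q$ be the positive radial $H^1$ solution to $-Q+\Delta Q+Q^3=0$ on $\R^d$. We measure size by the scale-invariant quantity
\[
\Theta(f)=\|f\|_{L^2}^2\quad(d=2),\qquad \Theta(f)=\|f\|_{L^2}\|\nabla f\|_{L^2}\quad(d=3).
\]
Let $\gamma_*$ be the smallest positive number among $\gamma_1$, $\gamma_2$ and $\g$, with $\gamma_*=\infty$ if there is none. When $\gamma_1>0>\gamma_2$, this means
\[
\gamma_*=\g\qtq{if}\g>0,\qquad \gamma_*=\gamma_1\qtq{if}\g<0.
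\]
Our results can be summarized as follows.

\begin{theorem*} Let $\gamma$ be as in \eqref{map}.
\begin{itemize}
\item[1.] Let $d=3$. An $H^1$ solution with $\sup_t\Theta(u(t))\le\theta<\gamma_*\Theta(Q)$ is global and scatters, and $\|u\|_{L^5_{t,x}}\le C(\theta,\gamma)$. If $\g<0$, then every solution that stays bounded in $H^1$ scatters, whatever its size. (Theorem~\ref{T:3d}.)
\item[2.] Let $d=2$. Every $u_0\in L^2$ with $\Theta(u_0)\le\theta<\gamma_*\Theta(Q)$ leads to a global solution that scatters, and $\|u\|_{L^4_{t,x}}\le C(\theta,\gamma)$. (Theorem~\ref{T:2d}.)
\item[3.] Both bounds fail for every $\theta>\gamma_*\Theta(Q)$. (Theorem~\ref{T:sharp}.)
\end{itemize}
\end{theorem*}

Two comments on scope are needed. First, the condition in $2d$ involves only the initial data, whereas the condition in $3d$ is imposed throughout the lifespan. For constant dispersion, energy trapping converts a condition on the data into such a bound \cite{HR,DHR}; we do not obtain a sharp condition on the data alone in $3d$. Second, sharpness refers to the uniform space-time bounds, as in \cite{KMVZ}. If $d=2$ and $\g<0<\gamma_1$, there is also blowup at the threshold mass. If $\gamma_*=\g$, we do not decide whether individual solutions just above the threshold scatter.

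The value of $\gamma_*$ has a simple explanation. A very narrow wave experiences the constant dispersion $\gamma_1$ or $\gamma_2$, and a very wide one experiences $\g$. The problem is to exclude coherent structures at intermediate scales, where \eqref{nls} is not close to any autonomous equation.

For this we use an exact identity. In $2d$, the rate of change of the virial on each step is a multiple of the energy conserved on that step. Both energies can be evaluated at the time when the two steps meet. The change of the virial over a period is therefore exactly a multiple of the energy of the \emph{averaged} equation at that time. In $3d$ there is a further term, which can be absorbed with no loss in the constant. Lushnikov \cite{L} earlier integrated the virial identity over a period, using the two energies, to find a necessary condition for the existence of solitons in one dimension.

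To exploit this identity we follow the concentration-compactness strategy of \cite{KeM,TVZ}. In $3d$ we work with non-radiating limits, in the spirit of Tao \cite{T}, and finish with a localized virial argument as in \cite{DHR}. In $2d$ we use Dodson's theorems \cite{D1,D2} at extreme scales. We also follow his plan of combining a long-time estimate with a frequency-localized interaction Morawetz inequality. Our long-time estimate is related to the bilinear virial identities of Planchon and Vega \cite{PV}, but their monotonicity is lost when $\gamma$ changes sign. We replace it by counting the crossings of trajectories of the mass flow. This controls frequencies above $N$ for times $N^k$ with $k$ arbitrary, which is enough to localize the identity above at $L^2$ regularity.

Section~\ref{S:virial} contains preliminaries and the virial identity. Section~\ref{S:3d} treats $d=3$. Section~\ref{S:2d} reduces the case $d=2$ to the exclusion of a compact solution, which is carried out in Sections~\ref{S:long} and~\ref{S:mor}. Section~\ref{S:sharp} proves sharpness.

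\subsection{Notation} Implicit constants may always depend on $\gamma$. We set
\[
M(f)=\|f\|_{L^2}^2,\qquad K(f)=\|\nabla f\|_{L^2}^2,\qquad P(f)=\|f\|_{L^4}^4,
\]
and
\[
\Gamma(t)=\int_0^t\gamma(s)\,ds,\qquad U(t,s)=e^{i[\Gamma(t)-\Gamma(s)]\Delta},\qquad U(t)=U(t,0).
\]
A solution \emph{scatters} forward in a given space if $U(0,t)u(t)$ converges there as $t\to\infty$, and similarly backward. For functions of $(t,x)$ we abbreviate $L^p(I\times\R^d)$ to $L^p(I)$. We fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $\{|\xi|\le1\}$ and is supported in $\{|\xi|\le2\}$. With $D=-i\nabla$ and $N>0$, we write $S_N=\chi(D/N)$, $u_{\le N}=S_Nu$ and $u_{>N}=u-u_{\le N}$.

\section{The virial identity over one period}\label{S:virial}

We begin with the linear estimates and the symmetries. Periodicity gives $|\Gamma(t)-\g t|\lesssim1$. Thus $\Gamma$ visits any unit interval during only $O(1)$ steps, and its level sets have $O(1)$ points. Consequently
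\begin{equation}\label{cov}
\int_\R h(\Gamma(t))\,dt\lesssim\int_\R h(s)\,ds\qtq{for all}h\ge0.
\end{equation}
As shown in \cite{MV}, $U(t,s)$ obeys the same global homogeneous and inhomogeneous Strichartz estimates as the free group for all non-endpoint admissible pairs.

Equation \eqref{nls} conserves mass and momentum. It is invariant under translations in space, integer translations in time, and the boosts
\[
u\mapsto e^{ix\cdot\xi-i\Gamma(t)|\xi|^2}u(t,x-2\Gamma(t)\xi).
\]
The rescaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves $\Theta$ and the $L^{d+2}_{t,x}$ norm. It replaces $\gamma$ by $\gamma^\eps(t):=\gamma(t/\eps)$, where $\eps=\lambda^{-2}$. We put $\gamma^0\equiv\g$ and define $\Gamma^\eps$ and $U^\eps$ accordingly, so that $|\Gamma^\eps(t)-\g t|\lesssim\eps$. The bound on level sets, \eqref{cov}, and the Strichartz estimates are uniform in $\eps\ge0$.

On each step, the densities $\rho=|u|^2$, $p=\Im(\bar u\nabla u)$ and $e=2\gamma|\nabla u|^2-|u|^4$ of a regular solution satisfy
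\begin{equation}\label{laws}
\begin{aligned}
\partial_t\rho&=-2\gamma\nabla\cdot p,\\
\partial_tp_k&=-2\gamma\,\partial_j\Re(\partial_j\bar u\,\partial_ku)+\tfrac\gamma2\partial_k\Delta\rho+\tfrac12\partial_k|u|^4,\\
\partial_te&=4\gamma\nabla\cdot\Im\bigl[(\gamma\Delta\bar u+|u|^2\bar u)\nabla u\bigr].
\end{aligned}
\end{equation}
In particular, the virial $\int x\cdot p\,dx$ has formal derivative $2\gamma K-\frac d2P$. We also recall the sharp Gagliardo--Nirenberg inequality \cite{W}:
\begin{equation}\label{GN}
P(f)\le\frac4d\,\frac{\Theta(f)}{\Theta(Q)}\,K(f).
\end{equation}

\begin{proposition}\label{P:virial}
Let $n\in\Z$ and let $u\in C([n,n+1];H^1)$ solve \eqref{nls}. Write $K_*=K(u(n+\tau))$ and $P_*=P(u(n+\tau))$. Then
\begin{equation}\label{identity}
\int_n^{n+1}\bigl[2\gamma K(u)-P(u)\bigr]\,dt=2\g K_*-P_*.
\end{equation}
Let $d=3$ and $W=\int_n^{n+1}[2\gamma K(u)-\frac32P(u)]\,dt$.
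\begin{itemize}
\item[(a)] If $\g<0$, then $W\le2\g K_*$.
\item[(b)] If $\g>0$ and $\Theta(u(t))\le\kappa\Theta(Q)$ on $[n,n+1]$ for some $\kappa<\gamma_*$, then $W\ge2(\g-\kappa)K_*$.
\end{itemize}
\end{proposition}

\begin{proof}
Both steps have $n+\tau$ as an endpoint. Conservation of energy on each of them gives
\begin{equation}\label{steps}
2\gamma(t)K(u(t))-P(u(t))=2\gamma(t)K_*-P_*\qtq{for}n\le t<n+1.
\end{equation}
Integrating yields \eqref{identity}, and (a) follows.

In case (b), \eqref{GN} gives $P\le\frac{4\kappa}3K$ throughout the period, so $\delta:=\frac{4\kappa}3K_*-P_*\ge0$. Eliminating $K$ with \eqref{steps}, we find
\[
\Bigl(1-\frac{2\kappa}{3\gamma(t)}\Bigr)\bigl(P(u(t))-P_*\bigr)\le\delta.
\]
The first factor is at least $\frac13$, because $\gamma(t)<0$ or $\gamma(t)>\kappa$. Hence $P(u(t))\le P_*+3\delta$, and \eqref{identity} gives
\[
W\ge2\g K_*-\tfrac32(P_*+\delta)=2(\g-\kappa)K_*.\qedhere
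\]
\end{proof}

\section{Scattering in three dimensions}\label{S:3d}

In this section $d=3$. The $H^1$ local theory on each step is that of the usual cubic equation \cite[Chapter~4]{Caz}. In particular, a solution can be continued as long as it is bounded in $H^1$.

\begin{theorem}\label{T:3d}
Let $u\in C(I;H^1(\R^3))$ solve \eqref{nls}.
\begin{itemize}
\item[(i)] If $\sup_I\Theta(u(t))\le\theta<\gamma_*\Theta(Q)$, then $\|u\|_{L^5(I)}\le C(\theta,\gamma)$.
\item[(ii)] If $\g<0$ and $\sup_I\|u(t)\|_{H^1}\le A$, then $\|u\|_{L^5(I)}\le C(A,\gamma)$.
\end{itemize}
If either hypothesis holds on a maximal forward interval $[t_0,T_{\max})$, then $T_{\max}=\infty$ and $u$ scatters forward in $H^1$. The same is true backward in time.
\end{theorem}

We need two lemmas and a rigidity result. The first lemma is a variant of the scattering criterion in \cite{T}.

\begin{lemma}\label{L:active}
Given $A$, there are $\eta_0>0$ and numbers $T(\eta)$, $0<\eta\le\eta_0$, with the following properties, uniformly in $\eps\ge0$. Let $u$ be a solution for the map $\gamma^\eps$ on $I$ with $\sup_I\|u\|_{H^1}\le A$. Set $f(t)=\|u(t)\|_{L^4}$ and $E=\{t\in I:f(t)\ge\eta_0\}$.
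\begin{itemize}
\item[(a)] The norms $\|f\|_{L_t^{8/3}}$, $\|u\|_{L^5_{t,x}}$ and $\||u|^2u\|_{L^{8/5}_tW^{1,4/3}_x}$ over $I$ are bounded in terms of $A$ and $|E|$.
\item[(b)] Let $t_0,t\in I$. Suppose that $\|U^\eps(t,t_0)u(t_0)\|_{L^4}\le\eta/4$, and that $f(s)\le\eta$ for all $s$ strictly between $t_0$ and $t$ with $|\Gamma^\eps(t)-\Gamma^\eps(s)|\le T(\eta)$. Then $f(t)\le3\eta/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants here depend on $A$. For (a), let $J\subset I$ be an interval with $|E\cap J|\le1$. Strichartz gives
\[
\|f\|_{L^{8/3}_t(J)}\lesssim1+\|f^3\|_{L^{8/5}_t(J)}\lesssim1+\eta_0^{4/3}\|f\|_{L^{8/3}_t(J)}^{5/3}.
\]
For small $\eta_0$, a continuity argument bounds the left side. Summing over such intervals bounds $f$ in $L^{8/3}_t(I)$, and hence in $L^8_t(I)$. We now split $I$ into intervals on which $\|f\|_{L^8_t}$ is small and use
\[
\||u|^2u\|_{L_t^{8/5}W_x^{1,4/3}}\lesssim\|f\|_{L^8_t}^2\|u\|_{L_t^{8/3}W_x^{1,4}}.
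\]
This bounds the Strichartz norms of $u$ and $\nabla u$. Finally, $W^{1,30/11}\subset L^5$.

For (b), split the Duhamel integral according to whether $|\Gamma^\eps(t)-\Gamma^\eps(s)|\le T$. By the $L^{4/3}\to L^4$ dispersive estimate and \eqref{cov}, the near part is $O(T^{1/4}\eta^3)$ in $L^4$. By the $L^1\to L^\infty$ estimate, the far part is $O(T^{-1/2})$ in $L^\infty$. The far part is also $O(1)$ in $L^2$: its domain consists of $O(1)$ intervals, and each contributes a difference of two functions of the form $U^\eps(t,s)u(s)$. Therefore
\[
f(t)\le\tfrac\eta4+CT^{-1/4}+CT^{1/4}\eta^3.
\]
We take $T(\eta)=(4C/\eta)^4$ and $\eta_0$ small.
\end{proof}

\begin{lemma}\label{L:limit}
Let $u_n$ be solutions for $\gamma^{\eps_n}$, where $\eps_n\to\eps\in[0,\infty)$, on intervals exhausting $\R$. Suppose they are uniformly bounded in $H^1$ and $\|u_n(t_n)\|_{L^4}\ge\eta_0$ for a bounded sequence $t_n$. After translating in space and passing to a subsequence, $u_n(t)\rightharpoonup v(t)$ in $H^1$ for every $t$, where $v\in C(\R;H^1)$ is a nonzero solution for $\gamma^\eps$.
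\end{lemma}

\begin{proof}
We have $\|h\|_{L^4}^4\lesssim\|h\|_{H^1}^2\sup_B\|h\|_{L^4_x(B)}^2$, where $B$ ranges over unit cubes. So we may translate to make $\|u_n(t_n)\|_{L^4_x(B)}\gtrsim1$ on a fixed cube. Since $\partial_tu_n$ is bounded in $H^{-1}$, a subsequence converges weakly in $H^1$ and strongly in $L^4_{loc}$, locally uniformly in time. The limit is nonzero. It is a weak solution because $\gamma^{\eps_n}\to\gamma^\eps$ weak-$*$ in $L^\infty$. By uniqueness of weak $H^1$ solutions \cite[Chapter~4]{Caz}, it is a strong solution.
\end{proof}

\begin{proposition}\label{P:liouville}
Let $v$ be a global solution to \eqref{nls}, bounded in $H^1$, such that
\begin{equation}\label{nonrad}
\|U(t,s)v(s)\|_{L^\infty}\le C_1|t-s|^{-1/2}\qtq{whenever}|t-s|\ge C_1.
\end{equation}
If $\g<0$, or if $\sup_t\Theta(v(t))<\gamma_*\Theta(Q)$, then $v=0$.
\end{proposition}

\begin{proof}
Suppose $v\ne0$, and write $\bar K(w)=\sup_tK(w(t))$. Let $\mathcal N$ be the set of nonzero global solutions $w$ that satisfy \eqref{nonrad}, $M(w)\le M(v)$ and $\bar K(w)\le\bar K(v)$. These three bounds are preserved by weak limits.

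\emph{Step 1: a minimal element.} Choose $T_1$ so that $|t-s|>T_1$ implies $|\Gamma(t)-\Gamma(s)|>T(\eta_0)$. We claim that for $w\in\mathcal N$, every closed interval of length $T_1$ contains a time at which $f(t):=\|w(t)\|_{L^4}\ge\eta_0$.

Suppose that $f<\eta_0$ on $[t_1-T_1,t_1]$. By \eqref{nonrad} and interpolation, $U(t,t_0)w(t_0)\to0$ in $L^4$ as $t_0\to\pm\infty$. Lemma~\ref{L:active}(b) with $t_0\to-\infty$ shows that there is no first time after $t_1$ at which $f=\eta_0$. Thus $\eta:=\sup_{t\ge t_1}f(t)\in(0,\eta_0]$. The same lemma with $t_0\to+\infty$ now gives $\eta\le3\eta/4$. This contradiction proves the claim.

By the claim and Lemma~\ref{L:limit}, every sequence in $\mathcal N$ has a subsequence that converges weakly, after translations in space, to an element of $\mathcal N$. We may therefore choose $w\in\mathcal N$ of least mass, and with least $\bar K$ among the elements of that mass. The momentum $\int p\,dx$ of $w$ is zero. Otherwise a boost, which preserves \eqref{nonrad}, would lower $K(w(t))$ by a positive constant.

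\emph{Step 2: compactness.} Let $k_n\in\Z$. Along a subsequence, $w(\cdot+k_n,\cdot+x_n)$ converges weakly to some $\tilde w\in\mathcal N$. By minimality $M(\tilde w)=M(w)$. So at each time the convergence is strong in $L^2$, and hence in $L^4$. Passing to a further subsequence and using the conservation of $2\gamma K-P$ on each step, we find that
\[
K(w(t+k_n))-K(\tilde w(t))\to\delta\ge0,
\]
with $\delta$ independent of $t$. Then $\bar K(\tilde w)\le\bar K(w)-\delta$. Thus $\delta=0$, and the convergence is strong in $H^1$.

It follows that there is a radius such that, for each $k\in\Z$, some ball of that radius contains more than half the mass of $w(k)$. Let $x(k)$ be its center. By the compactness just proved and continuous dependence,
\[
\{w(t,\cdot+x(k)):k\in\Z,\ k\le t\le k+1\}
\]
is precompact in $H^1$. In particular, $|x(k+1)-x(k)|\lesssim1$ and $\inf_tK(w(t))>0$.

\emph{Step 3: the virial argument.} Let $a(x)=x\chi(x/R)$ and
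\[
V_k(t)=\int a(x-x(k))\cdot p(t,x)\,dx,\qtq{so that}|V_k|\lesssim R.
\]
Below, $o(1)$ refers to $R\to\infty$ and is uniform in $k$. By \eqref{laws} and compactness, $V_k'=2\gamma K(w)-\frac32P(w)+o(1)$ on $[k,k+1]$. Since the momentum vanishes, $V_{k+1}(k+1)-V_k(k+1)=o(1)$. For large $R$, Proposition~\ref{P:virial} now gives
\[
\operatorname{sgn}\g\,\bigl[V_{k+1}(k+1)-V_k(k)\bigr]\ge c>0\qtq{for all}k.
\]
Summing in $k$ contradicts $|V_k|\lesssim R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3d}]
In case (i) we rescale so that $M(u)=1$. In both cases we then have a solution for some $\gamma^\eps$ with a fixed $H^1$ bound, and $\eps=1$ in case (ii). By Lemma~\ref{L:active}(a), all the assertions follow if we bound $|E|$ uniformly over compact intervals $I=[a,b]$ and over $\eps$.

\emph{Bounded $\eps$.} Suppose that $|E_n|\to\infty$ for solutions $u_n$ on $[a_n,b_n]$, with $\eps_n\to\eps<\infty$. The functions $U^{\eps_n}(t,a_n)u_n(a_n)$ and $U^{\eps_n}(t,b_n)u_n(b_n)$ are bounded in $L^{8/3}_tL^4_x$. Hence there are $t_n\in E_n$, with $t_n-a_n\to\infty$ and $b_n-t_n\to\infty$, at which both tend to zero in $L^4$. Translating by whole periods, we may assume that $t_n$ converges. Let $v\ne0$ be given by Lemma~\ref{L:limit}.

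For $s\le t-C_1$ with $C_1$ large, write
\[
U^{\eps_n}(t,s)u_n(s)=U^{\eps_n}(t,a_n)u_n(a_n)+i\int_{a_n}^sU^{\eps_n}(t,s')\bigl(|u_n|^2u_n\bigr)(s')\,ds'.
\]
The first term on the right tends weakly to zero. The second is $O(|t-s|^{-1/2})$ in $L^\infty$ by the dispersive estimate. For $s\ge t+C_1$ we use $b_n$ instead. Thus $v$ satisfies \eqref{nonrad} for the map $\gamma^\eps$. This contradicts Proposition~\ref{P:liouville}, applied after rescaling if $\eps>0$, and applied to the constant map $\g$ if $\eps=0$.

\emph{Large $\eps$.} This arises only in case (i). We apply the preceding argument to the constant maps $\gamma_1$ and $\gamma_2$. It shows that $f$ is bounded in $L^{8/3}_t$ on each step, uniformly in $\eps$. Since $\partial_tu$ is bounded in $H^{-1}$, $f$ has a uniform modulus of continuity. So the part of $E$ in each step is covered by $O(1)$ unit intervals. For the same reasons, $O(1)$ unit intervals cover
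\[
\Sigma=\bigl\{\sigma\in\R:\|e^{i[\sigma-\Gamma^\eps(a)]\Delta}u(a)\|_{L^4}\ge\eta_0/4\bigr\}.
\]
Let $\Omega$ be the open $2T(\eta_0)$-neighborhood of $\Gamma^\eps(E)\cup\Sigma$. Since $\Gamma^\eps$ visits an interval of length $O(\eps)$ during only $O(1)$ steps, every interval of length $\eps$ meets $\Omega$ in a set of measure $O(1)$. For large $\eps$, every component of $\Omega$ therefore has length $O(1)$. The union $Z$ of the components that meet $\Sigma$ then satisfies $|Z|\lesssim1$.

We claim that $\Gamma^\eps(E)\subset Z$, which gives $|E|\lesssim1$ by \eqref{cov}. If not, let $t$ be the least element of the compact set $\{t\in E:\Gamma^\eps(t)\notin Z\}$. Then $\Gamma^\eps(t)\notin\Sigma$. Moreover, no earlier $s\in E$ satisfies $|\Gamma^\eps(t)-\Gamma^\eps(s)|\le T(\eta_0)$, since $\Gamma^\eps(t)$ would then lie in the same component as $\Gamma^\eps(s)\in Z$. Lemma~\ref{L:active}(b) gives $f(t)\le3\eta_0/4$, contradicting $t\in E$.
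\end{proof}

\section{Scattering in two dimensions}\label{S:2d}

In this section and the next two, $d=2$. We prove the following.

\begin{theorem}\label{T:2d}
Let $m<\gamma_*M(Q)$. For every $u_0\in L^2(\R^2)$ with $M(u_0)\le m$, the solution to \eqref{nls} with $u(0)=u_0$ is global, satisfies $\|u\|_{L^4(\R)}\le C(m,\gamma)$, and scatters in $L^2$ in both time directions.
\end{theorem}

We use two known results. The first is due to Dodson \cite{D1,D2}, and we state it with uniform bounds as in \cite{TVZ}. If $c<0$, or if $c>0$ and $m<cM(Q)$, then all solutions to $i\partial_tv+c\Delta v+|v|^2v=0$ with $M(v)\le m$ are global and satisfy $\|v\|_{L^4(\R)}\le C(m,c)$. Applying this on each step, we see that the solutions in Theorem~\ref{T:2d} are global and obey
\begin{equation}\label{local}
\sup_{n\in\Z}\|u\|_{L^4([n,n+1])}\le C(m).
\end{equation}

The second is the inverse Strichartz theorem \cite{B,MeV}. Consider the unitary operators
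\[
G=\T_{x_0,\xi_0}\mathcal D_\lambda e^{-i\sigma\Delta},\qquad \T_{x_0,\xi_0}f=e^{ix\cdot\xi_0}f(\cdot-x_0),\qquad\mathcal D_\lambda f=\lambda^{-1}f(\cdot/\lambda).
\]
If $f_n$ is bounded in $L^2$ and $e^{it\Delta}f_n\not\to0$ in $L^4(\R)$, then there are such operators $G_n$ with $G_n^{-1}f_n\rightharpoonup\varphi\ne0$ along a subsequence.

The Strichartz estimates also yield the usual small-data and stability theory, by subdividing the time interval. We use stability in the following form. Suppose $0\in I$, the functions $\tilde u_n$ are bounded in $L^4(I)$, and
\[
\tilde u_n(t)-U(t)u_n(0)-i\int_0^tU(t,s)\bigl(|\tilde u_n|^2\tilde u_n\bigr)(s)\,ds\to0\qtq{in}L^4(I).
\]
Then the solutions $u_n$ satisfy $u_n-\tilde u_n\to0$ in $L^4(I)$. This remains true for the maps $\gamma^{\eps_n}$. Finally, a finite $L^4$ norm on a half-line implies scattering in that direction.

Because $\Gamma$ need not be injective, a concentrated wave may refocus several times. The next lemma lets us avoid describing this process. Fix a sequence $G_n$. Let $\A_0$ be the space of bounded sequences $(f_n)$ in $L^2$ such that $\{G_n^{-1}f_n\}$ is precompact. Let $\A_1$ be the space of those such that $G_n^{-1}f_n\rightharpoonup0$. For $j=0,1$, let $X_j$ be the closed subspace of $\ell^\infty(\mathbb N;L^4_{t,x})$ spanned by the sequences $(1_{J_n}(t)U(t)f_n)$, where $J_n$ are intervals and $(f_n)\in\A_j$.

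\begin{lemma}\label{L:decouple}
\text{ }
\begin{itemize}
\item[(a)] If $(v_n)\in X_0$ and $(w_n)\in X_1$, then $v_nw_n\to0$ in $L^2_{t,x}$.
\item[(b)] Let $u_n$ be solutions that are bounded in $L^4(I_n)$, where $0\in I_n$, and let $(u_n(0))\in\A_j$. Then $(1_{I_n}u_n)\in X_j$, and $(U(0,t_n)u_n(t_n))\in\A_j$ for any $t_n\in I_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(f_n)\in\A_0$ and $(h_n)\in\A_1$. By \eqref{cov} and the symmetries of the free equation,
\[
\|Uf_n\,Uh_n\|_{L^2_{t,x}}\lesssim\|e^{it\Delta}G_n^{-1}f_n\;e^{it\Delta}G_n^{-1}h_n\|_{L^2_{t,x}}.
\]
The first factor is precompact in $L^4_{t,x}$. The second is bounded in $L^4_{t,x}$, and it tends to zero in $L^2_{loc}$ by local smoothing and Rellich's theorem. So the right side tends to zero, which implies (a).

For (b), observe that a bounded sequence $(f_n)$ lies in $\A_j$ if and only if $\langle f_n,h_n\rangle\to0$ for all $(h_n)\in\A_{1-j}$. Let $(v_n)\in X_j$ and $F_n=|v_n|^2v_n$. For any intervals $J_n$ and any $(h_n)\in\A_{1-j}$, part (a) gives
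\[
\Bigl|\Bigl\langle\int_{J_n}U(0,s)F_n(s)\,ds,\,h_n\Bigr\rangle\Bigr|\le\|v_n\|_{L^4_{t,x}}^2\|v_n\,Uh_n\|_{L^2_{t,x}}\to0.
\]
Thus these integrals form a sequence in $\A_j$.

It follows that $1_{J_n}(t)\int_{t_n}^tU(t,s)F_n(s)\,ds$ defines an element of $X_j$. To see this, split $J_n$ into $k$ intervals on which $\|F_n\|_{L^{4/3}_{t,x}}\lesssim k^{-3/4}$, and freeze the upper limit of integration on each. The result lies in $X_j$. By Strichartz, the error in $L^4_{t,x}$ is $O((k\cdot k^{-3})^{1/4})=O(k^{-1/2})$.

Now split $I_n$ into a bounded number of intervals on which $u_n$ is small in $L^4$. On each of them the Picard iterates converge to $u_n$, uniformly in $n$. Part (b) follows by induction over these intervals, moving away from $t=0$.
\end{proof}

Suppose that Theorem~\ref{T:2d} is false. Let $m_c$ be the supremum of those $m$ for which a uniform $L^4(\R)$ bound holds. Then $0<m_c<\gamma_*M(Q)$.

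\begin{lemma}\label{L:PS}
Let $u_n$ be solutions with $M(u_n)\to m_c$ whose $L^4$ norms on both $(-\infty,0]$ and $[0,\infty)$ tend to infinity. Then there are $x_n,\xi_n$ such that $\T_{x_n,\xi_n}^{-1}u_n(0)$ has a convergent subsequence in $L^2$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By the small-data theory, \eqref{cov}, and the inverse Strichartz theorem, $G_n^{-1}u_n(0)\rightharpoonup\varphi\ne0$ for some $G_n$.

Suppose $M(\varphi)<m_c$. The solutions $v_n$ and $w_n$ with data $G_n\varphi$ and $u_n(0)-G_n\varphi$ have limiting masses less than $m_c$, so they are bounded in $L^4(\R)$. By Lemma~\ref{L:decouple}, $v_nw_n\to0$ in $L^2_{t,x}$. The cross terms in $|v_n+w_n|^2(v_n+w_n)$ therefore tend to zero in $L^{4/3}_{t,x}$. Stability then bounds $u_n$ in $L^4(\R)$, a contradiction. Hence $G_n^{-1}u_n(0)\to\varphi$ strongly.

After translating and boosting, we may assume $G_n=\mathcal D_{\lambda_n}e^{-i\sigma_n\Delta}$. By \eqref{cov} and compactness, every $(f_n)\in\A_0$ satisfies
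\begin{equation}\label{window}
\lim_{R\to\infty}\sup_n\|Uf_n\|_{L^4(\{t\,:\,|\lambda_n^{-2}\Gamma(t)-\sigma_n|>R\})}=0.
\end{equation}
It remains to exclude three cases.

\emph{Case 1: $\lambda_n\to0$.} The set $\{t\ge0:|\Gamma(t)-\lambda_n^2\sigma_n|\le1\}$ lies in an interval $[a_n,b_n]\subset[0,\infty)$ of bounded length. By \eqref{window} and the small-data theory, $u_n$ is small in $L^4([0,a_n])$. By \eqref{local}, it is bounded in $L^4([a_n,b_n])$. Lemma~\ref{L:decouple} then gives $(U(0,b_n)u_n(b_n))\in\A_0$. Using \eqref{window} again, $u_n$ is small in $L^4([b_n,\infty))$. This is a contradiction.

\emph{Case 2: $\inf\lambda_n>0$ and $\sigma_n\to\pm\infty$.} The function $\pm\Gamma$ is bounded above on one of the two half-lines. By \eqref{window}, $u_n$ is small in $L^4$ there, a contradiction.

\emph{Case 3: $\lambda_n\to\infty$ and $\sigma_n\to\sigma$.} This is an averaging problem, as in \cite{CMV}. After rescaling, $u_n$ is a solution for $\gamma^{\eps_n}$ with $\eps_n\to0$, and its data converge to $e^{-i\sigma\Delta}\varphi$. Let $v$ be the solution for the constant map $\g$ with this datum. By Dodson's theorem, $v\in L^4(\R)$. As $\eps\to0$,
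\[
U^\eps(t)f\to U^0(t)f\qtq{and}\int_0^tU^\eps(t,s)F(s)\,ds\to\int_0^tU^0(t,s)F(s)\,ds
\]
in $L^4(\R)$, for each $f\in L^2$ and $F\in L^{4/3}(\R)$. Indeed, by the uniform Strichartz estimates it suffices to consider test functions $f$ and $F$. For these, the convergence holds in $L^4_x$ at each time, and the $L^4_x$ norms are $O(\langle t\rangle^{-1/2})$. Thus $\tilde u_n=v$ satisfies the hypothesis of the stability result. So $u_n$ is bounded in $L^4(\R)$, a contradiction.
\end{proof}

By the definition of $m_c$, there are solutions with masses tending to $m_c$ and $L^4(\R)$ norms tending to infinity. By \eqref{local}, we can translate them by integer times so that Lemma~\ref{L:PS} applies. By stability, the limiting datum gives a solution $u$ of mass $m_c$ with infinite $L^4$ norm on both half-lines.

We apply Lemma~\ref{L:PS} to the integer translates of $u$, and choose centers in space and frequency as in the proof of Proposition~\ref{P:liouville}. This gives $x_k,\xi_k$ such that $\{\T_{x_k,\xi_k}^{-1}u(k):k\in\Z\}$ is precompact in $L^2$. The solutions with these data are precompact in $C([-1,2];L^2)\cap L^4([-1,2])$. With $\xi(t)=\xi_{\lfloor t\rfloor}$, we conclude that
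\begin{equation}\label{compact}
\lim_{N\to\infty}\sup_{t_0\in\R}\Bigl\|\Bigl[1-\chi\Bigl(\frac{D-\xi(t_0)}N\Bigr)\Bigr]u\Bigr\|_{(L^\infty_tL^2_x\cap L^4_{t,x})([t_0-1,t_0+1])}=0,
\end{equation}
and that for some $r_0>0$,
\begin{equation}\label{ball}
\inf_{t\in\R}\,\sup_{y\in\R^2}\int_{|x-y|\le r_0}|u(t,x)|^2\,dx>0.
\end{equation}
To prove Theorem~\ref{T:2d}, it remains to show that no such solution exists.

\section{A long-time bilinear estimate}\label{S:long}

Let $u$ be the solution just constructed, or any boost of it. Constants may now depend on $u$, but not on the boost. For a compact interval $J$, define
\[
Y_N=Y_N(J)=\sup_{y\in\R^2}\|u_{>N}(t,x)\,u(t,x+y)\|_{L^2(J)}.
\]
The aim of this section is the following estimate.

\begin{proposition}\label{P:long}
Boost $u$ so that $\xi(0)=0$. For every $k\in\mathbb N$ there are arbitrarily large $N$ and integers $T\ge N^k$ such that
\[
Y_N([0,T])\le1\qtq{and}\sup_{0\le t\le T}|\xi(t)|\le N.
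\]
\end{proposition}

Let $A$ and $B$ be convolutions with measures of total variation $O(1)$. Minkowski's inequality gives $\|(Au_{>N})(Bu)\|_{L^2(J)}\lesssim Y_N$. In particular, $\|u_{>N}\|_{L^4(J)}^2\lesssim Y_N$, and $Y_{N'}\lesssim Y_N$ for $N'\ge2N$. By Cauchy--Schwarz we also have
\begin{equation}\label{quad}
\|\overline{Af_1}\,B(f_2\bar f_3f_4)\|_{L^1(J)}\lesssim Y_N^2
\end{equation}
whenever each $f_j\in\{u,u_{\le N},u_{>N}\}$ and at least two of them equal $u_{>N}$.

\begin{lemma}\label{L:almost}
\text{ }
\begin{itemize}
\item[(a)] We can write $\Im[\overline{u_{\le100N}}\,S_{100N}(|u|^2u)]=e_1+e_2$, where $\|e_1\|_{L^1(J)}\lesssim Y_N^2$ and $e_2(t)\in L^1_x$ has Fourier support in $\{|\xi|\ge10N\}$.
\item[(b)] Let $a\in C_c^\infty(\R^2)$ be real-valued and affine on $\{|\xi|\le50\}$. Then $\int a(\xi/N)|\hat u(t,\xi)|^2\,d\xi$ varies by $O_a(Y_N^2)$ on $J$.
\end{itemize}
\end{lemma}

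\begin{proof}
In (b), the time derivative is $-2\Im\int\overline{a(D/N)u}\,|u|^2u\,dx$. In both parts we expand the quartic expression using $u=u_{\le N}+u_{>N}$. The terms with at least two factors $u_{>N}$ are controlled by \eqref{quad}.

In the terms with exactly one such factor, write $u_{>N}=h+u_{>20N}$, where $h=S_{20N}u_{>N}$. The terms containing $u_{>20N}$ have frequencies at least $14N$. They form $e_2$ in (a), and they integrate to zero in (b).

In the remaining terms, $S_{100N}$ acts as the identity and $a(D/N)$ acts as $a_0+a_1\cdot D$ with real coefficients. Their sum is therefore the first-order Taylor polynomial, at $u_{\le N}$ in the direction $h$, of
\[
f\mapsto\Im(\bar f|f|^2f)\qtq{or}f\mapsto-2\Im\int\overline{(a_0+a_1\cdot D)f}\,|f|^2f\,dx.
\]
Both maps vanish identically.
\end{proof}

The next estimate is uniform in the length of $J$.

\begin{lemma}\label{L:bilinear}
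There is a small $c=c(\gamma)>0$ with the following property. Let $1\le L\le c|\xi_0|$, suppose $Y_L(J)\le1$, and put $v=u_{\le100L}$. Let $w\in C(J;L^2)$ have Fourier support in $\{|\xi-\xi_0|\le c|\xi_0|\}$ and solve $(i\partial_t+\gamma\Delta)w=F\in L^1_tL^2_x$. Then
\[
\|vw\|_{L^2(J)}^2\lesssim\frac L{|\xi_0|}\bigl(\|w\|_{L^\infty_tL^2_x}^2+\|wF\|_{L^1(J)}\bigr).
\]
\end{lemma}

\begin{proof}
We rotate so that $\xi_0=(N,0)$. Choose $\vartheta:\R\to(0,\infty)$ with $\vartheta(z)\sim\langle z\rangle^{-2}$, $|\vartheta'|\lesssim\vartheta$, and $\hat\vartheta$ supported in $[-1,1]$. For example, convolve $\langle z\rangle^{-2}$ with a nonnegative Schwartz function having such Fourier support. For $h$ on $\R^2$, let
\[
[h](z)=\int_{\R^2}L\,\vartheta(L(z-x_1))\,h(x)\,dx,\qquad z\in\R.
\]
If $f$ has Fourier support in $\{|\xi|\le L'\}$ with $L'\ge L$, then
\begin{equation}\label{bern}
[|\partial_1f|^2]\lesssim (L')^2[|f|^2].
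\end{equation}
This follows by writing $\partial_1f$ as a convolution and using $\vartheta(z-y)\lesssim\vartheta(z)\langle y\rangle^2$.

The densities $\rho_v=[|v|^2]$ and $\rho_w=[|w|^2]$ solve the transport equations
\[
\partial_t\rho_v+\partial_z(2\gamma b_v\rho_v)=e_v,\qquad\partial_t\rho_w+\partial_z(2\gamma b_w\rho_w)=e_w.
\]
Here $b_v=[\Im\bar v\partial_1v]/\rho_v$ and $b_w=[\Im\bar w\partial_1w]/\rho_w$. At times when $v$ or $w$ vanishes identically, we set $b_v=0$ or $b_w=N$, respectively. Since $[e_2]=0$, Lemma~\ref{L:almost}(a) gives $\|e_v\|_{L^1_{t,z}}\lesssim1$. Also $\|e_w\|_{L^1_{t,z}}\lesssim\|wF\|_{L^1(J)}$. Applying \eqref{bern} to $v$ and $e^{-iNx_1}w$, we find
\[
|b_v|+|b_w-N|\lesssim cN,
\]
with a constant independent of $c$. As $|\vartheta'|\lesssim\vartheta$, both fields are Lipschitz in $z$, uniformly in $t$.

We solve the transport equations along characteristics, extend each characteristic to all of $J$, and replace the sources by their absolute values. This gives positive measures $\mu_v$ and $\mu_w$ on the two families of characteristics whose time-$t$ marginals dominate $\rho_v(t)$ and $\rho_w(t)$. Their masses satisfy
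\[
|\mu_v|\lesssim1,\qquad|\mu_w|\lesssim\|w\|_{L^\infty_tL^2_x}^2+\|wF\|_{L^1(J)}.
\]

Let $\zeta(t)$ be the difference between a characteristic for $w$ and one for $v$. Then $\zeta'=2\gamma(t)N(1+O(c))$. If $c$ is small, then
\[
|\zeta(t)-\zeta(s)|\ge2N|\Gamma(t)-\Gamma(s)|-CcN|t-s|\ge N\bigl(|\g|\,|t-s|-C\bigr).
\]
So the set $\{t:|\zeta(t)|\le1/L\}$ meets only $O(1)$ steps. On each step, $\zeta$ is monotone with speed $\gtrsim N$. This set therefore has measure $O(1/(LN))$. Integrating against $\mu_v\otimes\mu_w$, we obtain
\begin{equation}\label{cross}
\int_J\iint_{|z-z'|\le1/L}\rho_v(t,z)\rho_w(t,z')\,dz\,dz'\,dt\lesssim\frac{|\mu_w|}{LN}.
\end{equation}

Finally, the frequency localization of $v$ gives
\[
|v(x)|^2\lesssim L^2\int\langle L(x-y)\rangle^{-10}|v(y)|^2\,dy\lesssim L\rho_v(x_1).
\]
Both densities change by at most a bounded factor over distances $1/L$. Hence
\[
\int|vw|^2\,dx\lesssim L\int\rho_v\rho_w\,dz\lesssim L^2\iint_{|z-z'|\le1/L}\rho_v(z)\rho_w(z')\,dz\,dz',
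\]
and the lemma follows from \eqref{cross}.
\end{proof}

\begin{lemma}\label{L:rec}
For every $\beta>0$ there are $\eta>0$ and $\Lambda\ge2$ such that, if $L\ge1$, $Y_L(J)\le\eta$ and $N\ge\Lambda L$, then
\[
Y_N(J)\le\beta\bigl(\|u_{>N}\|_{L^\infty_tL^2_x(J)}+Y_{N/8}(J)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Y$ denote the quantity in parentheses, and let $v=u_{\le100L}$. Then $\|u-v\|_{L^4(J)}\lesssim\eta^{1/2}$. We have $(i\partial_t+\gamma\Delta)u_{>N}=F$, where
\[
F=-(1-S_N)\bigl(|u|^2u-|u_{\le N/8}|^2u_{\le N/8}\bigr).
\]
The expression in parentheses is a sum of three products, each containing a factor $u_{>N/8}$ or its conjugate.

Take a smooth partition of unity $\{m_j\}$ of $\R^2\setminus\{0\}$ subordinate to balls $\{|\xi-\xi_j|\le c|\xi_j|\}$. We can arrange that $O(1)$ balls meet each dyadic annulus and that the kernels are uniformly bounded in $L^1$. By \eqref{quad},
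\[
\|m_j(D)u_{>N}\;m_j(D)F\|_{L^1(J)}\lesssim Y_{N/8}^2.
\]
We apply Lemma~\ref{L:bilinear} to the translates of $m_j(D)u_{>N}$ and sum over $|\xi_j|\gtrsim N$. This yields
\begin{equation}\label{rec1}
Y_N\lesssim\Lambda^{-1/2}\mathcal Y+\eta^{1/2}\|u_{>N}\|_{L^4(J)}.
\end{equation}

The same argument applies to a linear solution $w=U(t)(1-S_N)f$, and gives
\[
\sup_y\|w(t,x)\,u(t,x+y)\|_{L^2(J)}\lesssim\|f\|_{L^2}.
\]
By duality, Strichartz, and the Christ--Kiselev lemma \cite{CK}, we deduce that
\[
\Bigl\|\int_{\min J}^tU(t,s)(1-S_N)(\tilde uH)(s)\,ds\Bigr\|_{L^4(J)}\lesssim\|H\|_{L^2(J)}
\]
when $\tilde u$ is $u$, $u_{\le N/8}$, or one of their conjugates. Thus the Duhamel formula gives $\|u_{>N}\|_{L^4(J)}\lesssim\mathcal Y$. We insert this in \eqref{rec1} and take $\Lambda$ large and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:long}]
Let $\beta=8^{-3k}$, and take $\eta,\Lambda$ from Lemma~\ref{L:rec}. For a large integer $r$, set
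\[
q=\beta^{-r},\qquad\delta=q^{-2/3},\qquad\Lambda'=4\cdot8^r\Lambda\le8^{2r}.
\]
Say that $\mathbf H(N,T)$ holds if $Y_N(J)\le\delta$ for every compact interval $J$ of length $T$ and every boost of $u$ for which $\xi(\cdot)$ vanishes somewhere in $J$. By \eqref{local} and \eqref{compact}, $\mathbf H(N,1)$ holds for large $N$. Below, $o(1)$ refers to $N\to\infty$ with $r$ fixed, and is uniform in $J$ and $T$.

Assume $\mathbf H(N,T)$, and let $|J|=T$ and $\xi(t_0)=0$ with $t_0\in J$. For $a$ as in Lemma~\ref{L:almost}(b), \eqref{compact} gives
\[
\int a(\xi/N)|\hat u(t,\xi)|^2\,d\xi=m_c\,a(\xi(t)/N)+o(1).
\]
Hence $|a(\xi(t)/N)-a(0)|\lesssim\delta^2+o(1)$ on $J$. The choice $a=\chi(\cdot/50)$ shows that $|\xi(t)|\le100N$. Taking for $a$ the two components of $\xi\chi(\xi/100)$ then gives
\begin{equation}\label{drift}
|\xi(t)-\xi(t_0)|\le CN\bigl(q^{-4/3}+o(1)\bigr)\le N/q\qtq{for all}t,t_0\in J,
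\end{equation}
provided that $r$, and then $N$, are large.

We next deduce $\mathbf H(\Lambda'N,qT)$. Let $|J'|=qT$, with $\xi(\cdot)$ vanishing somewhere in $J'$. Split $J'$ into $q$ intervals of length $T$. By \eqref{drift}, $|\xi(t)|\le N$ on $J'$. For $|\xi_1|\le N$ we have
\[
u_{>4N}=(1-S_{4N})\bigl[1-\chi((D-\xi_1)/N)\bigr]u.
\]
We may therefore apply $\mathbf H(N,T)$ on each subinterval, with its own boost, to obtain
\[
Y_{4N}(J')\le Cq^{1/2}\delta=Cq^{-1/6}\le\eta.
\]
We now apply Lemma~\ref{L:rec} $r$ times with $L=4N$. The $L^\infty_tL^2_x$ terms are $o(1)$ by \eqref{compact}, so
\[
Y_{\Lambda'N}(J')\le\beta^rY_{4\Lambda N}(J')+o(1)\le Cq^{-1}+o(1)\le\delta.
\]

By induction, $\mathbf H((\Lambda')^jN_0,q^j)$ holds for some $N_0$ and all $j\ge0$. Since $q\ge(\Lambda')^{3k/2}$, we have $q^j\ge((\Lambda')^jN_0)^k$ for large $j$. Together with \eqref{drift}, this proves the proposition.
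\end{proof}

\section{The interaction Morawetz argument}\label{S:mor}

We now exclude the solution $u$ of Section~\ref{S:2d} by means of a localized, two-particle version of \eqref{identity}.

\begin{proof}[Proof of Theorem~\ref{T:2d}]
Fix $\kappa$ with $m_c/M(Q)<\kappa<\gamma_*$. We will choose $\alpha\in(0,1)$ small, and the implicit constants below do not depend on it. Take an integer $k>14+6/\alpha$, and let $N$ and $T$ be given by Proposition~\ref{P:long}, with $N$ large. We work on $[0,T]$.

\emph{Step 1: truncation.} The function $v=u_{\le8N}$ solves
\[
(i\partial_t+\gamma\Delta)v+|v|^2v=F:=|v|^2v-S_{8N}(|u|^2u).
\]
When we substitute $u=u_{\le N}+u_{>N}$ into $F$, the terms without $u_{>N}$ cancel. So $\|F\|_{L^2_tL^1_x}\lesssim Y_N\le1$. With $\phi(t)=\|F(t)\|_{L^1}$, we obtain
\begin{equation}\label{forcing}
\int_0^T\phi(t)\,dt\lesssim T^{1/2}.
\end{equation}

Let $\rho,p,e$ now be the densities of $v$. They satisfy \eqref{laws} with added source terms. Since $v$ and $F$ have frequencies $O(N)$, Bernstein's inequality gives the following bounds in $L^1_x$, up to constants:
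\begin{equation}\label{table}
\begin{array}{c|ccc}
&\text{density}&\text{flux}&\text{source}\\\hline
\rho&1&N&N\phi\\
p&N&N^2&N^2\phi\\
e&N^2&N^3&N^3\phi
\end{array}
\end{equation}

Let $R=N^4$ and $R'=RN^{3/\alpha}$, and define
\[
\psi(z)=\langle z/R\rangle^{-\alpha}\langle z/R'\rangle^{-1},\qquad a(z)=z\psi(z).
\]
Since $\langle z/R\rangle^{-\alpha}\min\{1,|z/R'|^2\}\le(R/R')^\alpha=N^{-3}$, we have
\begin{equation}\label{weight}
|z||\nabla\psi|\le\alpha\psi+N^{-3},\qquad|\nabla\psi|\lesssim R^{-1},\qquad|\nabla^3a|\lesssim R^{-2},\qquad|a|\le R'.
\end{equation}
We introduce
\begin{align*}
V(t)&=\iint a(x-y)\cdot p(x)\,\rho(y)\,dx\,dy,\\
\K(t)&=\iint\psi(x-y)\bigl[|\nabla v(x)|^2\rho(y)-p(x)\cdot p(y)\bigr]\,dx\,dy,\\
\PP(t)&=\iint\psi(x-y)\,|v(x)|^4\rho(y)\,dx\,dy.
\end{align*}
Then $|V|\lesssim R'N$. By \eqref{compact} and $|\xi(t)|\le N$, we have $\sup_{[0,T]}\|u-v\|_{L^2}\to0$ as $N\to\infty$. So \eqref{ball} and H\"older's inequality give $\PP(t)\gtrsim1$ on $[0,T]$.

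\emph{Step 2: two approximate identities.} By \eqref{laws} and \eqref{table},
\begin{align*}
V'&=2\gamma\iint\partial_ja_l(x-y)\bigl[\Re(\partial_j\bar v\,\partial_lv)(x)\rho(y)-p_l(x)p_j(y)\bigr]\,dx\,dy\\
&\quad-\tfrac12\iint\bigl[(\nabla\cdot a)(x-y)|v(x)|^4+\gamma(\Delta\nabla\cdot a)(x-y)\rho(x)\bigr]\rho(y)\,dx\,dy\\
&\quad+O(R'N^2\phi).
\end{align*}
The matrix $\partial_ja_l=\psi\delta_{jl}+z_l\partial_j\psi$ is symmetric and even in $z$. We may therefore symmetrize the first bracket in $(j,l)$ and in $(x,y)$. By Cauchy--Schwarz, the resulting matrix is positive semidefinite. Thus $\K\ge0$, and \eqref{weight} yields
\begin{equation}\label{Vprime}
V'=2\gamma\K-\PP+O\bigl(\alpha(\K+\PP)+N^{-1}+R'N^2\phi\bigr).
\end{equation}

Next, we have
\[
2\gamma\K-\PP=\iint\psi(x-y)\bigl[e(x)\rho(y)-2\gamma\,p(x)\cdot p(y)\bigr]\,dx\,dy.
\]
When we differentiate this within a step, each flux term is paired with $\nabla\psi=O(N^{-4})$. By \eqref{table},
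\begin{equation}\label{Eprime}
\Bigl|\frac d{dt}(2\gamma\K-\PP)\Bigr|\lesssim N^{-1}+N^3\phi\qtq{within each step.}
\end{equation}

\emph{Step 3: coercivity.} Let $\omega=\psi*\rho$, so that $\PP=\int\omega|v|^4\,dx$, $\omega\lesssim1$ and $|\nabla\omega|\lesssim R^{-1}$. On $\{\rho>0\}$ we have $|\nabla v|^2=|\nabla|v||^2+|p|^2/\rho$. After symmetrization in $(x,y)$, the terms of $\K$ that involve $p$ form a square. Hence
\[
\K\ge\int\omega\,\bigl|\nabla|v|\bigr|^2\,dx.
\]
Choose a nonzero $h\in C_c^\infty(\R^2)$ with $0\le h\le1$ and $\frac{m_c}{M(Q)}\int h^2\le\kappa\int h^4$. Put $h_s(x)=h((x-s)/N)$. Applying \eqref{GN} to $h_s|v|$ and integrating by parts, we obtain
\[
\int h_s^4|v|^4\,dx\le\frac{2m_c}{M(Q)}\int\Bigl(h_s^2\bigl|\nabla|v|\bigr|^2-h_s\Delta h_s\,|v|^2\Bigr)dx.
\]
We multiply by $N^{-2}\omega(s)$ and integrate over $s\in\R^2$. For $j=2,4$ we have $N^{-2}\int\omega(s)h_s^j(x)\,ds=\omega(x)\int h^j+O(N/R)$. It follows that
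\[
\PP\le2\kappa\K+O(N^{-1}).
\]
Each of $\gamma_1,\gamma_2,\g$ is either negative or larger than $\kappa$. So there is $c_0>0$, independent of $\alpha$ and $N$, such that
\begin{equation}\label{coercive}
\operatorname{sgn}(b)\,(2b\K-\PP)\ge c_0(\K+\PP)-CN^{-1}\qtq{for}b\in\{\gamma_1,\gamma_2,\g\}.
\end{equation}

\emph{Step 4: summing over periods.} Fix an integer $0\le n<T$. Let $\K_*$ and $\PP_*$ be the values at time $n+\tau$, and put
\[
\delta_n=N^{-1}+R'N^3\int_n^{n+1}\phi(t)\,dt.
\]
By \eqref{Eprime}, we have the following analogue of \eqref{steps} on $[n,n+1)$:
\[
2\gamma(t)\K(t)-\PP(t)=2\gamma(t)\K_*-\PP_*+O(\delta_n).
\]
Together with \eqref{coercive} for $b=\gamma(t)$, this shows that $\K(t)+\PP(t)\lesssim\K_*+\PP_*+\delta_n$. Integrating \eqref{Vprime}, we therefore find
\[
V(n+1)-V(n)=2\g\K_*-\PP_*+O\bigl(\alpha(\K_*+\PP_*)+\delta_n\bigr).
\]
We now fix $\alpha$ small compared with $c_0$. By \eqref{coercive} for $b=\g$ and the lower bound on $\PP_*$, there is $c_1>0$, independent of $N$ and $n$, such that
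\[
\operatorname{sgn}\g\,\bigl[V(n+1)-V(n)\bigr]\ge c_1-C\delta_n.
\]
Summing in $n$ and using \eqref{forcing} gives
\[
T\lesssim R'N+TN^{-1}+R'N^3T^{1/2}.
\]
Since $R'N^3=N^{7+3/\alpha}$ and $T\ge N^k$ with $k>14+6/\alpha$, this is false for large $N$. The contradiction proves the theorem.
\end{proof}

\section{Sharpness of the threshold}\label{S:sharp}

We conclude by showing that the constant $\gamma_*$ cannot be increased.

\begin{theorem}\label{T:sharp}
Let $d\in\{2,3\}$ and $\theta>\gamma_*\Theta(Q)$. There are $H^1$ solutions $u_n$ to \eqref{nls} on compact intervals $I_n$ such that
\[
\sup_{I_n}\Theta(u_n(t))\le\theta\qtq{and}\|u_n\|_{L^{d+2}(I_n)}\to\infty.
\]
If $d=2$, they may be chosen with mass exactly $\gamma_*M(Q)$. If $d=2$ and $\gamma_*\in\{\gamma_1,\gamma_2\}$, there is also a solution of this mass that blows up in finite time.
\end{theorem}

\begin{proof}
The function $v(t,x)=e^{it}Q(x/\sqrt{\gamma_*})$ is a solution for the constant map $\gamma_*$. It satisfies $\Theta(v(t))=\gamma_*\Theta(Q)$ and $\|v\|_{L^{d+2}([0,T])}\sim T^{1/(d+2)}$.

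Suppose that $\gamma_*\in\{\gamma_1,\gamma_2\}$. We restrict $\lambda v(\lambda^2t,\lambda x)$ to a step on which $\gamma=\gamma_*$ and let $\lambda\to\infty$. When $d=2$, a time translate of the pseudoconformal transform of $v$ blows up inside that step, as observed in \cite{ASS}.

Suppose instead that $\gamma_*=\g$. We use finite-time averaging, as in \cite{ASS,Mu}. Fix $T$. As $\eps\to0$, $U^\eps(t,s)-U^0(t,s)\to0$ on compact subsets of $H^2$, uniformly in $t$ and $s$. So $v$ satisfies the Duhamel formula for $\gamma^\eps$ up to an error that tends to zero in $C([0,T];H^2)$. Since $H^2$ is an algebra, Gronwall's inequality shows that the solution $u^\eps$ for $\gamma^\eps$ with datum $v(0)$ exists on $[0,T]$ for small $\eps$ and converges to $v$ in $C([0,T];H^2)$. Thus, for small $\eps$,
\[
\sup_{[0,T]}\Theta(u^\eps(t))\le\theta\qtq{and}\|u^\eps\|_{L^{d+2}([0,T])}\gtrsim T^{1/(d+2)}.
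\]
Rescaling turns $u^\eps$ into a solution to \eqref{nls} and preserves both quantities. When $d=2$, its mass is $\gamma_*M(Q)$. Letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
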